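\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\begin{document}

\title[A short proof of the dichotomy for maximizing measures]{A short proof of the dichotomy for maximizing measures of systems with compact center leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, Tahzibi and Ures. An accessible partially hyperbolic diffeomorphism of a 3-manifold with compact center leaves has either a single maximizing measure, which is Bernoulli with zero center exponent, or finitely many, all hyperbolic and with center exponents of both signs. The second alternative is open and dense. We parametrize the strong foliations by two flows and replace the invariance principle by an inequality that comes from an integration by parts along their orbits. The proof uses no Pesin theory, Markov partitions or entropy along foliations, and it applies to $C^1$ diffeomorphisms.
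\end{abstract}

\maketitle

\section{Introduction}

The topological entropy of a diffeomorphism is the supremum of the entropies of its invariant probabilities. Measures that realize the supremum describe the orbits responsible for the complexity of the system, so one wants to know how many there are and what they look like. A transitive Anosov diffeomorphism has exactly one, by the work of R.~Bowen \cite{Bow} and G.~Margulis \cite{Mar}. When a center direction is added, the answer depends on the dynamics along it.

For accessible systems in dimension three with compact center leaves, the problem was solved by F.~Rodriguez Hertz, M.~A.~Rodriguez Hertz, A.~Tahzibi and R.~Ures \cite{RRTU}. Their proof rests on the invariance principle of A.~Avila and M.~Viana \cite{AV}, a nonlinear version of a theorem of F.~Ledrappier \cite{Led86}. It also uses Pesin manifolds, the Ruelle--Wilkinson theorem \cite{RW} and Brin's theory of compact group extensions.

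A.~Tahzibi and J.~Yang \cite{TY} later found a shorter route to the invariance principle, through Markov partitions, unstable entropy and the Ledrappier--Young theory. S.~Crovisier and M.~Poletti \cite{CP} extended it to noncompact center leaves. R.~Ures, M.~Viana and J.~Yang \cite{UVY} counted the maximizing measures and located their supports. Recent accounts of the invariance principle are \cite{Led26,MP}. In the proofs presented there, one bounds a suitable entropy by the exponents and then studies the equality case of Jensen's inequality.

Our purpose is to prove the theorem of \cite{RRTU} by more elementary means. Let $M$ be a closed connected 3-manifold. Denote by $\cC$ the set of dynamically coherent partially hyperbolic $C^1$ diffeomorphisms of $M$ whose center leaves are compact. As in \cite{RRTU}, a \emph{maximizing measure} is an ergodic probability whose entropy equals the topological entropy.

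\begin{theorem}\label{main}
Every accessible $f\in\cC$ satisfies exactly one of the following.
\begin{enumerate}
\item There is a unique maximizing measure $\mu$. Its center exponent is zero, and $(f,\mu)$ is isomorphic to a Bernoulli shift.
\item The number of maximizing measures is finite and at least two. Their center exponents are nonzero, and both signs occur. Each of them is a finite extension of a Bernoulli shift.
\end{enumerate}
The accessible diffeomorphisms satisfying {\rm(2)} form a $C^1$-open subset of $\cC$, which is $C^r$-dense in $\cC\cap\diff^r(M)$ for $1\le r\le\infty$.
\end{theorem}

Here is the argument. Up to a finite cover, $f$ fibers over a linear automorphism of $\T^2$. The linear flows in its two eigendirections lift to flows $u_t$ and $s_t$ along the strong leaves of $f$. Let $X$ be the derivative along $u_t$. We show that every maximizing measure satisfies
\begin{equation}\label{ineq}
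\Big(\int X\phi\,d\mu\Big)^2\le \mathrm{const}\cdot\max\{\lambda_c(\mu),0\}
\end{equation}
whenever $\phi$, $X\phi$ and $X^2\phi$ are continuous and bounded by $1$. So a nonpositive center exponent gives invariance under $u_t$, and a nonnegative one gives invariance under $s_t$.

If some probability is invariant under both flows, accessibility makes it unique and we obtain (1). Otherwise \eqref{ineq} keeps the exponents away from zero and forces both signs. The basins of the measures then have a definite size, and we obtain (2).

The inequality \eqref{ineq}, which is a quantitative special case of the invariance principle, is proved from scratch. The results that we quote are listed in Subsection~\ref{quoted}. They serve to identify the quotient dynamics and its entropy, to pass from weak mixing to the Bernoulli property, and to perturb $f$ within the accessible elements of $\cC$.

Several ideas are borrowed. Comparing a large deviation bound with a subexponential lower bound goes back to Linnik. In homogeneous dynamics it gives estimates similar to \eqref{ineq}, with an entropy defect in place of the exponent; see I.~Khayutin \cite{Kh} and T.~Kim and R.~Mor \cite{KM}. Large deviations along unstable leaves appear in \cite{Dol,CYZ}. Our Lemma~\ref{moment} follows the induction of the Azuma--Hoeffding inequality \cite{Az}, with integration by parts replacing the martingale property. The role of $su$-invariant measures and the angular coordinate on center leaves come from \cite{AV,AVW,RRTU,UVY}. Counting measures by the size of their basins is familiar from physical measures \cite{ABV}. The argument for atomic conditional measures is a one-dimensional form of \cite{RW}, and the one for weak mixing is Mautner's.

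Section~\ref{prelim} contains the definitions and a lemma on center arcs. In Section~\ref{quotient} we identify the quotient dynamics and construct the flows. Section~\ref{structure} describes the maximizing measures and proves \eqref{ineq}. The two alternatives are treated in Sections~\ref{rigidity} and~\ref{second}, the latter ending with openness and density. Section~\ref{questions} contains a remark on the scope of the method and a question.

\section{Dynamical preliminaries}\label{prelim}

\subsection{Partial hyperbolicity, coherence and accessibility}
A diffeomorphism $f$ of $M$ is \emph{partially hyperbolic} if there is a continuous invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into line bundles such that, for some metric and at every point,
\[
\|Df|_{E^s}\|<\|Df|_{E^c}\|<\|Df|_{E^u}\|,\qquad \|Df|_{E^s}\|<1<\|Df|_{E^u}\|.
\]
The bundles $E^s$ and $E^u$ integrate uniquely to the \emph{strong foliations} $\W^s$ and $\W^u$. They depend continuously on $f$ in the $C^1$ topology \cite{HPS}.

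We call $f$ \emph{dynamically coherent} if $E^s\oplus E^c$ and $E^c\oplus E^u$ are tangent to invariant foliations $\W^{cs}$ and $\W^{cu}$. These are subfoliated by $\W^s$ and $\W^u$ respectively, and they intersect along the \emph{center foliation} $\W^c$. We call $f$ \emph{accessible} if any two points are joined by a finite chain of strong stable and strong unstable arcs.

\subsection{Center exponent and center arcs}
Write $S_n\psi=\sum_{k=0}^{n-1}\psi\circ f^k$ and $\chi=\log\|Df|_{E^c}\|$. The \emph{center exponent} of an ergodic measure is $\lambda_c(\mu)=\int\chi\,d\mu$. For small $r>0$, let $I_r(p)$ be the closed center arc of length $2r$ with midpoint $p$. The next lemma is all that we need in place of Pesin theory.

\begin{lemma}\label{arcs}
For each $\eps>0$ there is $\delta>0$ with the following property. Let $\mu$ be ergodic and put $\beta=\lambda_c(\mu)+2\eps$. There is a closed set $P$ with $\mu(P)\ge\delta$ such that, if $p\in P$ and $r\max\{1,e^{n\beta}\}\le\delta$, then
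\[
f^k(I_r(p))\subset I_{re^{k\beta}}(f^kp)\qquad(0\le k\le n).
\]
\end{lemma}

\begin{proof}
Let $\xi=\chi-\lambda_c(\mu)-\eps$ and $P=\{S_k\xi\le0\text{ for all }k\ge1\}$. By the maximal ergodic theorem, $\int_{M\setminus P}\xi\,d\mu\ge0$. Hence $\int_P\xi\,d\mu\le-\eps$, and $\mu(P)\ge\eps/(2\|\chi\|_\infty+\eps)$. Take $\delta$ below this number, and so small that $\chi$ differs by at most $\eps$ at points within distance $\delta$.

If the inclusion holds at all times before $k$, then $S_k\chi\le S_k\chi(p)+k\eps\le k\beta$ on $I_r(p)$. This gives the inclusion at time $k$.
\end{proof}

\subsection{Quoted results}\label{quoted}
Besides textbook material, we use the following facts.
\begin{enumerate}
\item[(A)] An expansive homeomorphism of $\T^2$ is topologically conjugate to a hyperbolic automorphism \cite{Hir,Lew}. For such an automorphism, Lebesgue measure $m$ is the unique measure of maximal entropy, and it is Bernoulli \cite{Bow}.
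\item[(B)] A continuous factor map between homeomorphisms of compact metric spaces preserves the entropy of every invariant measure if all its fibers have zero topological entropy \cite{LW}.
\item[(C)] A nontrivial factor of a Bernoulli shift is Bernoulli \cite{Orn}. A weakly mixing isometric extension of a Bernoulli shift is Bernoulli \cite{Rud}. We apply the latter to maps $(x,\theta)\mapsto(Ax,\pm\theta+\omega(x))$, with $\theta\in\R/\Z$ and $\omega$ measurable.
\item[(D)] Among partially hyperbolic diffeomorphisms with one-dimensional center, accessibility is $C^1$-open \cite{Did} and $C^r$-dense for $1\le r\le\infty$ \cite{BRRTU}.
\item[(E)] Let $f\in\cC$ have center leaves of bounded length. Then every $g$ that is $C^1$-close to $f$ belongs to $\cC$. There is a homeomorphism $h_g$ taking center leaves of $f$ to center leaves of $g$, with $h_g(f(L))=g(h_g(L))$ for every leaf $L$, and $h_g\to\mathrm{id}$ uniformly as $g\to f$. This is \cite[Theorem 7.1]{HPS}; its plaque expansivity hypothesis is verified in \cite{BB}.
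\end{enumerate}
Facts (D) and (E) are needed only for the last sentence of Theorem~\ref{main}.

\section{The quotient dynamics and two flows}\label{quotient}

In the first two subsections, $f\in\cC$ and the bundles $E^s,E^c,E^u$ are orientable. We do not ask $f$ to preserve their orientations.

\subsection{The space of center leaves}
The following is known \cite{RRTU,Boh}. We include a proof to keep the paper independent of those works.

\begin{proposition}\label{fibration}
There are a locally trivial fibration $\pi:M\to\T^2$, whose fibers are the center leaves, and a hyperbolic automorphism $A$ such that $\pi f=A\pi$.
\end{proposition}

\begin{proof}
Take a small disk transverse to a center leaf. The plaques of $\W^{cs}$ and $\W^{cu}$ give it product coordinates, in which the holonomy of the leaf is $(a,b)\mapsto(h_1(a),h_2(b))$. Both germs fix $0$, and they are increasing by orientability. If $h_1(a)\neq a$ for a small $a$, then the forward or backward orbit of $(a,0)$ is infinite and stays in a compact subdisk. This is impossible, since the leaf through $(a,0)$ is compact. So $h_1$, and likewise $h_2$, is the identity.

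By Reeb stability, the projection $\pi:M\to M^*=M/\W^c$ is a locally trivial fibration over a closed surface. This surface is orientable and carries the nonsingular foliation $\pi(\W^{cs})$, so it is a torus. By (A), it remains to show that the induced map $f^*$ is expansive.

Choose $\rho>0$ such that $\pi$ is injective on strong arcs of length at most $\rho$, and let $N$ bound $\|Df^{\pm1}\|$. By compactness, the endpoints of a strong arc with length in $[\rho/N,\rho]$ project to points at distance at least some $c>0$. Let $x\ne y$ be close in $M^*$ and let $p\in\pi^{-1}(x)$. By transversality and coherence, there are a short unstable arc from $p$ to a point $q$ and a short stable arc from $q$ to a point of $\pi^{-1}(y)$.

If $q\neq p$, some forward iterate of the unstable arc has length in $[\rho/N,\rho]$, while the stable arc remains short. At that time the iterates of $x$ and $y$ are at least $c/2$ apart. If $q=p$, the stable arc is nontrivial, and iterating it backwards gives the same conclusion.
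\end{proof}

In particular, the center leaves have bounded length. Let $\ell_x$ be arc length on $\pi^{-1}(x)$. We will measure subsets of $M$ with the finite measure
\[
\nu=\int_{\T^2}\ell_x\,dm(x).
\]

\subsection{The flows}
Let $e^u,e^s$ be eigenvectors of $A$ with eigenvalues $\kappa,\kappa'$, where $|\kappa|>1>|\kappa'|$.

\begin{proposition}\label{flows}
There are continuous flows $u_t$ and $s_t$, whose orbits are the leaves of $\W^u$ and $\W^s$, such that
\begin{gather*}
\pi(u_tp)=\pi p+te^u,\qquad \pi(s_tp)=\pi p+te^s,\\
fu_t=u_{\kappa t}f,\qquad fs_t=s_{\kappa't}f.
\end{gather*}
Moreover, there is $D>0$ such that, for all small $r>0$,
\begin{equation}\label{holder}
d(u_tp,p)\le r/4\qquad(p\in M,\ |t|\le r^D).
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma_r$ be the unit speed flow along $\W^u$. The points $\pi(\gamma_rp)$ and $\pi p$ are backward asymptotic under $A$. Lifting the path $r\mapsto\pi(\gamma_rp)$ to $\R^2$, we get a continuous function $\tau$ with
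\[
\pi(\gamma_rp)=\pi p+\tau(p,r)e^u,\qquad \tau(p,r+r')=\tau(p,r)+\tau(\gamma_rp,r').
\]
The function $\tau(p,\cdot)$ is locally injective, hence strictly monotone. By compactness $|\tau(\cdot,1)|$ has a positive minimum, so $\tau(p,\cdot)$ is onto $\R$. Define $u$ by
\begin{equation}\label{timechange}
u_{\tau(p,r)}(p)=\gamma_r(p).
\end{equation}
Then $u_tp$ is the only point of the unstable leaf of $p$ above $\pi p+te^u$. This gives the flow property and $fu_t=u_{\kappa t}f$. The flow $s_t$ is constructed in the same way.

The arcs $\{u_tp:|t|\le1\}$ have length bounded by some $R$. Let $\sigma=\max\|Df^{-1}|_{E^u}\|<1$. For $|t|\le|\kappa|^{-k}$ we have $u_tp=f^{-k}u_{\kappa^kt}f^kp$, so $d(u_tp,p)\le R\sigma^k$. Thus \eqref{holder} holds for any $D>\log|\kappa|/|\log\sigma|$.
\end{proof}

Let $G$ be the group generated by the two flows. Its elements cover translations of $\T^2$ and preserve the orientation of the fibers. The map $f$ normalizes $G$, and $f$ is accessible exactly when $G$ acts transitively on $M$.

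\subsection{Reduction to orientable bundles}\label{cover}
Now let $f\in\cC$ be arbitrary. The loops along which all three bundles are orientable form an $f$-invariant normal subgroup of finite index in the fundamental group. Let $\varpi:\tilde M\to M$ be the corresponding cover, $\Gamma$ its deck group and $\tilde f$ a lift of $f$. Propositions~\ref{fibration} and~\ref{flows} apply to $\tilde f$.

If $f$ is accessible, so is $\tilde f$. Indeed, each $G$-orbit projects onto $M$, so $\Gamma$ permutes the orbits transitively and there are finitely many of them. They are $\sigma$-compact, so by Baire's theorem one has an interior point. Being an orbit, it is open. Hence all orbits are open, and by connectedness there is only one.

The map $\varpi_*$ sends the ergodic measures of $\tilde f$ onto those of $f$, preserving entropy and center exponent. So the maximizing measures of $f$ are the images of those of $\tilde f$. By (C), alternative (1) passes from $\tilde f$ to $f$.

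In alternative (2), we will show that each maximizing measure of $\tilde f$ projects to $m$ and is carried by a set meeting every fiber in finitely many points. Its image in $M$ is then a finite extension of the induced system on $M/\W^c=\T^2/\Gamma$. That system is a factor of $(A,m)$, hence Bernoulli. So (2) also passes to $f$.

From here until Subsection~\ref{end}, we therefore assume that $f$ is accessible and that the three bundles are orientable.

\section{Existence and invariance of maximizing measures}\label{structure}

\subsection{Existence}
Let $\cM$ be the set of $f$-invariant probabilities $\mu$ with $\pi_*\mu=m$. It is compact. Since $m$ is ergodic, almost every ergodic component of an element of $\cM$ lies in $\cM$.

\begin{lemma}\label{exist}
The set $\cM$ contains a measure invariant under $u_t$ and a measure invariant under $s_t$. The maximizing measures are the ergodic elements of $\cM$.
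\end{lemma}

\begin{proof}
The $u_t$-invariant probabilities form a nonempty compact convex set preserved by $f_*$, so one of them is $f$-invariant. Its projection is invariant under an irrational linear flow, and therefore equals $m$. The same holds for $s_t$.

An $(n,\eps)$-separated subset of a fiber cuts it into arcs, each of which has length at least $\eps$ at one of $n$ times. Since fibers have bounded length, there are $O(n/\eps)$ such arcs. So the fibers have zero entropy, and (A) and (B) give the second assertion.
\end{proof}

\subsection{An exponential moment}
Write $X\phi=\frac{d}{dt}\big|_{t=0}\phi\circ u_t$. Call $\phi\in C^0(M)$ a \emph{test function} if $X\phi$ and $X^2\phi$ exist and are continuous. Call it \emph{normalized} if $|\phi|,|X\phi|,|X^2\phi|\le1$. Put $K=\sum_{n\ge0}|\kappa|^{-n}$.

\begin{lemma}\label{moment}
Let $\phi$ be a normalized test function and $\psi=X\phi$. For all $p\in M$, $n\ge0$ and $a\in[0,1]$,
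\[
\int_\R \exp\big(aS_n\psi(u_tp)-|t|\big)\,dt\le 2e^{K}e^{Ka^2n}.
\]
\end{lemma}

\begin{proof}
Denote the integrand by $w_n(t)$ and the integral by $Z_n$. Put $\psi_k(t)=\psi(f^ku_tp)$ and $\phi_k(t)=\phi(f^ku_tp)$. From $f^ku_t=u_{\kappa^kt}f^k$ we get
\[
\psi_k=\kappa^{-k}\phi_k',\qquad |\psi_k'|\le|\kappa|^k.
\]
Since $\sum_{k<n}|\kappa|^k\le(K-1)|\kappa|^n$, we have $|w_n'|\le\big(a(K-1)|\kappa|^n+1\big)w_n$ for $t\ne0$. Integrating by parts,
\[
\Big|\int\psi_nw_n\,dt\Big|=|\kappa|^{-n}\Big|\int\phi_nw_n'\,dt\Big|\le\big(a(K-1)+|\kappa|^{-n}\big)Z_n.
\]
Now $w_{n+1}=e^{a\psi_n}w_n\le(1+a\psi_n+a^2)w_n$. Therefore
\[
Z_{n+1}\le\big(1+Ka^2+|\kappa|^{-n}\big)Z_n\le e^{Ka^2+|\kappa|^{-n}}Z_n.
\]
As $Z_0=2$, the lemma follows.
\end{proof}

\subsection{The main inequality}
By Lemma~\ref{moment}, large averages of $X\phi$ are exponentially rare. On the other hand, if the center exponent is small, typical points for $\mu$ share their averages with center arcs that are not very short. Comparing the two gives \eqref{ineq}.

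\begin{proposition}\label{key}
For every maximizing measure $\mu$ and every normalized test function $\phi$,
\[
\Big(\int X\phi\,d\mu\Big)^2\le4K(D+1)\max\{\lambda_c(\mu),0\}.
\]
\end{proposition}

\begin{proof}
Put $\psi=X\phi$, $b=\int\psi\,d\mu$ and $\lambda=\max\{\lambda_c(\mu),0\}$. Changing the sign of $\phi$, we may assume $0\le b\le1$. Fix $\eps>0$ and take $P$ from Lemma~\ref{arcs}. By the theorems of Birkhoff and Egorov, $S_n\psi/n\to b$ uniformly on a compact set $Q\subset P$ with $\mu(Q)>0$. For large $n$, let
\[
r=e^{-(\lambda+3\eps)n},\qquad B_n=\bigcup_{p\in Q}I_r(p).
\]
By Lemma~\ref{arcs}, each point of $B_n$ stays within $e^{-\eps n}$ of the orbit of a point of $Q$ up to time $n$. Since $\psi$ is uniformly continuous,
\begin{equation}\label{large}
S_n\psi\ge n(b-\eps)\quad\text{on }B_n.
\end{equation}

The endpoints of $I_r(p)$ are at least $r$ apart, because $E^c$ is continuous and $r$ is small. Let $0\le t\le r^D$. By \eqref{holder}, the endpoints of the center arc $u_{-t}(I_r(p))$ are at least $r/2$ apart. So $u_{-t}(B_n)$ contains an arc of length at least $r/2$ above each point of $\pi(Q)-te^u$. As $m$ is invariant under translations and $\pi_*\mu=m$,
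\begin{equation}\label{size}
\nu(u_{-t}(B_n))\ge\frac r2\,m(\pi(Q))\ge\frac r2\,\mu(Q).
\end{equation}

Integrate the inequality of Lemma~\ref{moment} with respect to $d\nu(p)$, keeping only the pairs $(p,t)$ with $0\le t\le r^D$ and $u_tp\in B_n$. By \eqref{large} and \eqref{size},
\[
\frac{\mu(Q)}{2e}\,r^{D+1}e^{an(b-\eps)}\le2e^K\nu(M)\,e^{Ka^2n}.
\]
Take logarithms, divide by $n$, and let $n\to\infty$ and then $\eps\to0$. We obtain $ab-Ka^2\le(D+1)\lambda$. Now choose $a=b/(2K)$.
\end{proof}

\begin{corollary}\label{invariance}
Let $\mu_j$ be maximizing measures, not necessarily distinct, converging weakly to $\mu$. If $\limsup\lambda_c(\mu_j)\le0$, then $\mu$ is invariant under $u_t$. If $\liminf\lambda_c(\mu_j)\ge0$, then $\mu$ is invariant under $s_t$.
\end{corollary}

\begin{proof}
In the first case, Proposition~\ref{key} gives $\int X\phi\,d\mu=0$ for all test functions. Applying this to $\phi\circ u_t$, we see that $\int\phi\circ u_t\,d\mu$ does not depend on $t$. Convolution along the flow shows that test functions are dense in $C^0(M)$, so $\mu$ is invariant. The second case is the first one for $f^{-1}$.
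\end{proof}

\section{Rigidity and the first alternative}\label{rigidity}

We call $f$ \emph{rigid} if there is a $G$-invariant probability. In this section $f$ is rigid and $\mu$ is such a probability, and we prove alternative (1). As in Lemma~\ref{exist}, $\pi_*\mu=m$. Let $\mu_x$ denote the conditional measure of $\mu$ on $\pi^{-1}(x)$.

\subsection{An angular coordinate}

\begin{lemma}\label{continuous}
The measures $\mu_x$ can be chosen to depend continuously on $x$ and to satisfy $g_*\mu_{\pi p}=\mu_{\pi(gp)}$ for all $g\in G$ and $p\in M$. They have no atoms and have full support in the fibers.
\end{lemma}

\begin{proof}
For $v=ae^u+be^s\in\R^2$, put $g_v=s_bu_a$. This map preserves $\mu$ and covers the translation by $v$, so $(g_v)_*\mu_x=\mu_{x+v}$ for almost every $x$. By Fubini's theorem, there is $x_0$ for which this equality holds for almost every $v$. The continuous map $v\mapsto(g_v)_*\mu_{x_0}$ thus agrees almost everywhere with a $\Z^2$-periodic map. Hence it is periodic, and it gives a continuous choice of the $\mu_x$.

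For each $g\in G$ the equivariance holds above almost every point of $\T^2$, and so everywhere by continuity. By transitivity of $G$, the function $p\mapsto\mu_{\pi p}(\{p\})$ is constant, hence zero. For the same reason, the nonempty set $\{p:p\in\supp\mu_{\pi p}\}$ is all of $M$.
\end{proof}

For $p,q$ in the same fiber, let $\Delta(p,q)\in\R/\Z$ be the $\mu_{\pi p}$-measure of the positively oriented arc from $p$ to $q$. By Lemma~\ref{continuous}, $\Delta$ is continuous and $G$-invariant. Also, $\Delta(p,\cdot)$ is a homeomorphism of the fiber onto $\R/\Z$ that takes $\mu_{\pi p}$ to Lebesgue measure.

\subsection{Uniqueness}
First, $\mu$ is the only $G$-invariant probability. Indeed, let $\mu'$ be another one, and apply Lemma~\ref{continuous} to it. Given $p,q\in\pi^{-1}(x)$, some $g\in G$ sends $p$ to $q$. It preserves this fiber and, in the coordinate $\Delta(p,\cdot)$, acts on it as the rotation by $\Delta(p,q)$. So $\mu'_x$ is invariant under all rotations, and $\mu'_x=\mu_x$.

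Since $f$ normalizes $G$, it follows that $f_*\mu=\mu$. By continuity, $f_*\mu_x=\mu_{Ax}$ for every $x$. Thus
\begin{equation}\label{isometry}
\Delta(fp,fq)=\pm\Delta(p,q),
\end{equation}
where the sign is $+$ exactly when $f$ preserves the orientation of $E^c$.

In particular, distinct points of a fiber are never forward or backward asymptotic. By Lemma~\ref{arcs} for $f$ and for $f^{-1}$, \emph{every ergodic measure has zero center exponent}. By Corollary~\ref{invariance}, every maximizing measure is therefore $G$-invariant and equals $\mu$. Lemma~\ref{exist} now shows that $\mu$ is the unique maximizing measure.

\subsection{The Bernoulli property}
Let $\phi\in L^2(\mu)$ be an eigenfunction of $f$. Its eigenvalue has modulus one, and $\phi$ is bounded by ergodicity. For fixed $t$ and $t_n=(\kappa')^nt$,
\[
\|\phi\circ s_t-\phi\|_2=\|\phi\circ f^n\circ s_t-\phi\circ f^n\|_2=\|\phi\circ s_{t_n}-\phi\|_2\longrightarrow0.
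\]
So $\phi$ is invariant under $s_t$ and, using $f^{-1}$, under $u_t$. The uniqueness of the $G$-invariant probability forces $\phi$ to be constant. Hence $(f,\mu)$ is weakly mixing.

Choose a Borel section $\zeta$ of $\pi$. By \eqref{isometry}, the map $p\mapsto(\pi p,\Delta(\zeta(\pi p),p))$ is an isomorphism from $(f,\mu)$ to a skew product $(x,\theta)\mapsto(Ax,\pm\theta+\omega(x))$ with Lebesgue measure. By (A) and (C), $(f,\mu)$ is Bernoulli. This proves (1).

\begin{remark}
The equation $\Delta(p,\rho_\theta p)=\theta$ defines a continuous free circle action along the center leaves, with $f\rho_\theta=\rho_{\pm\theta}f$. When $f$ preserves the center orientation, this recovers the description of $f$ in \cite{RRTU} as a topological rotation extension of $A$.
\end{remark}

\section{The second alternative}\label{second}

In the next two subsections $f$ is not rigid, and we prove (2). There is $\eps>0$ such that
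\begin{equation}\label{gap}
|\lambda_c(\mu)|\ge3\eps\quad\text{for every maximizing measure }\mu.
\end{equation}
Otherwise, a limit of maximizing measures with exponents tending to zero would be $G$-invariant, by Corollary~\ref{invariance}.

\subsection{Both signs occur}
Suppose that all maximizing measures have negative center exponent. By Corollary~\ref{invariance} and ergodic decomposition, every element of $\cM$ is invariant under $u_t$. By Lemma~\ref{exist}, one of them is also invariant under $s_t$, so $f$ is rigid. This contradiction shows that a positive exponent occurs. By symmetry, so does a negative one.

\subsection{Finiteness}
Replacing $f$ by $f^{-1}$ if needed, it is enough to consider maximizing measures $\mu$ with $\lambda_c(\mu)\le-3\eps$. Lemma~\ref{arcs} gives $\delta>0$, independent of $\mu$, and a set $P$ with $\mu(P)\ge\delta$ such that
\begin{equation}\label{shrink}
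f^n(I_\delta(p))\subset I_{r_n}(f^np),\qquad r_n=\delta e^{-\eps n},
\end{equation}
for all $p\in P$ and $n\ge0$.

The \emph{basin} of $\mu$ is the Borel set of points whose forward empirical measures converge to $\mu$. It contains $\mu$-almost every $p\in P$ and, by \eqref{shrink}, the arc $I_\delta(p)$ around each such point. Since $\pi_*\mu=m$, the basin has $\nu$-measure at least $2\delta^2$. Basins of distinct measures are disjoint. Hence there are at most $\nu(M)/(2\delta^2)$ maximizing measures with negative exponent.

It remains to see that $\mu$ is a finite extension of $(A,m)$. Let $\mu_x$ be its conditional measures on the fibers. By invariance and \eqref{shrink},
\begin{align*}
\int\mu_{\pi p}(I_{r_n}(p))\,d\mu(p)&=\int\mu_{\pi f^np}(I_{r_n}(f^np))\,d\mu(p)\\
&\ge\int_P\mu_{\pi p}(I_\delta(p))\,d\mu(p).
\end{align*}
The last integral is positive, since almost every $p$ lies in $\supp\mu_{\pi p}$. Letting $n\to\infty$, we find that the $f$-invariant function $p\mapsto\mu_{\pi p}(\{p\})$ has positive integral. By ergodicity it is a positive constant almost everywhere. So, for some $k$, almost every $\mu_x$ is equidistributed on $k$ points. This proves (2).

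\subsection{Openness and density}\label{end}
With Subsection~\ref{cover}, the dichotomy is now proved for every accessible $f\in\cC$, and (1) holds exactly when the lift $\tilde f$ is rigid.

By Proposition~\ref{fibration} and (E), the set $\cC$ is $C^1$-open. In view of (D), it suffices to work near an accessible $f\in\cC$. Every nearby $g$ is accessible and has a lift $\tilde g$ close to $\tilde f$. Applying (E) to $\tilde f$, we get a fibration $\pi_g=\pi\circ h_{\tilde g}^{-1}$ of $\tilde M$ by center leaves of $\tilde g$ such that
\[
\pi_g\tilde g=A\pi_g,\qquad \pi_g\to\pi\text{ uniformly as }g\to f.
\]
We use $\pi_g$ to define the flows of $\tilde g$.

\emph{Openness.} Let $g_n\to f$ in the $C^1$ topology, with every $\tilde g_n$ rigid. The strong bundles of $\tilde g_n$ converge to those of $\tilde f$, which are uniquely integrable. So the unit speed flows $\gamma$ and the functions $\tau$ in \eqref{timechange} converge uniformly on compact sets. Hence, for each $t$, the maps $u_t$ and $s_t$ of $\tilde g_n$ converge uniformly to those of $\tilde f$. A weak limit of probabilities invariant under the flows of $\tilde g_n$ is then invariant under the flows of $\tilde f$. So $\tilde f$ is rigid, and alternative (2) is open.

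\emph{Density.} Suppose that $\tilde f$ is rigid. We find a diffeomorphism $\Phi$ of $M$, arbitrarily $C^\infty$-close to the identity, such that $\tilde g$ is not rigid for $g=\Phi f$. Let $C=\pi^{-1}(0)$, a circle invariant under $\tilde f$.

Assume first that $C$ contains a periodic point, and let $p$ be its image in $M$. The center exponent of this orbit is zero. Take $\Phi$ supported near $p$, away from the rest of the orbit, with $\Phi(p)=p$ and $D\Phi(p)=(1+\eta)\mathrm{Id}$ for a small $\eta>0$. The orbit now has nonzero center exponent, so $\tilde g$ is not rigid by Section~\ref{rigidity}.

Assume now that $C$ contains no periodic point. Then $\tilde f|_C$ preserves orientation and is uniquely ergodic. Let $x\ne0$ be homoclinic to $0$ for $A$, and put $L=\varpi(\pi^{-1}(x))$. The leaf $L$ is not periodic, because $x$ is not, and $f^n(L)$ tends to $\varpi(C)$ as $n\to\pm\infty$. So $L$ is disjoint from the compact set
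\[
Y=\varpi(C)\cup\bigcup_{n\ne0}f^n(L).
\]
Choose $z,w\in\pi^{-1}(x)$ with $\varpi z\neq\varpi w$, and a ball $V$ around $\varpi z$ missing $Y$ and $\varpi w$. Take $z'\in\pi^{-1}(x)$ very close to $z$ and different from it. Let $\Phi$ be supported in $V$ and $C^\infty$-close to the identity, with $\Phi(\varpi z)=\varpi z'$.

We work in $\tilde M$ and drop the tildes. By construction $g=f$ on $C$, and
\begin{equation}\label{orbits}
g^nw=f^nw\quad(n\in\Z),\qquad
g^nz'=\begin{cases}f^nz'&(n\ge0),\\ f^nz&(n<0).\end{cases}
\end{equation}
If $p$ is $w$, $z'$ or a point of $C$, then $\pi(g^np)=A^n\pi p$ for all $n\in\Z$. The $A$-orbits of $\pi p$ and $\pi_gp$ thus remain close, and expansiveness gives $\pi_gp=\pi p$. So $C$ is a center leaf of $g$, and $z'$ and $w$ lie on a common center leaf of $g$.

Suppose that $g$ is rigid, and let $\Delta_f,\Delta_g$ be the two angle functions, defined with the same orientation of $C$. They agree on $C\times C$, by unique ergodicity of $f|_C=g|_C$. They are continuous, and invariant under $f$ and $g$ respectively by \eqref{isometry}. The pairs $(g^nz',g^nw)$ accumulate on $C\times C$ as $n\to+\infty$ and as $n\to-\infty$. Passing to convergent subsequences and using \eqref{orbits}, we obtain respectively
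\[
\Delta_g(z',w)=\Delta_f(z',w)\qquad\text{and}\qquad\Delta_g(z',w)=\Delta_f(z,w).
\]
Therefore $\Delta_f(z,z')=0$, which contradicts $z\ne z'$. So $g$ is not rigid, and Theorem~\ref{main} is proved. \qed

\section{A remark and a question}\label{questions}

Proposition~\ref{key} is much narrower than the invariance principle of \cite{AV}. It uses that the quotient is linear and that the measure projects to Lebesgue measure, which is what makes a short proof possible. Both facts hold for maximizing measures in dimension three, the case proved in \cite{RRTU}. A remark in that paper indicates an extension to circle bundles of higher dimension over transitive hyperbolic homeomorphisms. We do not treat that extension here.

For systems with noncompact center leaves, such as those of \cite{CP}, there is no linear quotient. Margulis measures on the strong leaves are a natural substitute for the parameter $t$.

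\begin{question}
Is there an analogue of \eqref{ineq} for perturbations of the time-one map of a transitive Anosov flow?
\end{question}

\end{document}
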